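\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\G{\mathbb G}

\title{Two circles and one cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akopyan and Fedorov that a straightedge is not always enough to find the centers of two circles, or their common tangents. The circles are written down explicitly, and the whole line of their centers is shown to be out of reach.
\end{abstract}

\maketitle

\section{Introduction}
By the Steiner--Poncelet Theorem~\cite{Steiner}, one drawn circle with its center marked allows a straightedge to do all the work of a compass. D.~Hilbert observed that the marked center cannot be dispensed with, and asked whether a second circle could take its place. It can if the circles meet or are concentric. For all other pairs D.~Cauer~\cite{Cauer} claimed a negative answer in 1912, on the grounds that some projective transformation maps each circle to itself and displaces the centers.

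In 1956 C.~Gram~\cite{Gram} showed that this reasoning is unsound. It applies equally well when a point of the line of centers is given, and in that case the centers can be found. The question was settled by A.~Akopyan and R.~Fedorov~\cite{AF}. They made the notion of impossibility precise, found disjoint non-concentric circles whose centers can be constructed, and proved that for a certain other pair the centers and the common tangents cannot. More on the history can be found in~\cite{Shen,UspenskiyShen,Klazar}.

We give a simpler proof of these two impossibility results, in a slightly sharper form.

\begin{theorem}\label{thm:centers}
There are two circles, each outside the other, from which no point of the line of centers can be constructed by a straightedge. In particular, neither center can be constructed.
\end{theorem}

\begin{theorem}\label{thm:tangents}
None of the four common tangents of these circles can be constructed by a straightedge.
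\end{theorem}

The proof in~\cite{AF} starts from a circle and a parabola, and turns them into two circles by means of their imaginary common points and the cyclic points. It then extracts a cubic equation from the condition of tangency, and finally passes from the tangents to the centers by the Steiner--Poncelet Theorem.

Our idea is to start from the cubic, which makes all three steps unnecessary. We encode a point of the plane by a quadratic polynomial, prescribing its values at the three roots of the cubic. The equations of the circles become symmetric in the roots, and hence rational. The line of centers consists of the polynomials vanishing at one of the roots, and no such polynomial has constructible coefficients. The proof occupies Section~\ref{sect:main} and does not depend on any theorem about constructions. In Section~\ref{sect:further} we show that it also applies to almost every pair of disjoint circles.

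\begin{remark}
We take from~\cite{AF} the definition of non-constructibility, and the device of confining a construction to the points whose coordinates, in a suitable projective frame, are expressible by square roots. Cauer already indicated in~\cite{CauerCorrection}, without a detailed proof, that an irreducible cubic is the obstruction; see the translation in~\cite{Shen}. The quadratic forms~\eqref{eq:hermite} below are those used by Hermite for counting real roots~\cite[\S4.3]{BPR}. Our contribution is to read these forms as circles and to exclude the line of centers directly. The only complete earlier proof that we know is that of~\cite{AF}; we have not been able to consult the note~\cite{Zaslavskii} on the same subject.
\end{remark}

\section{Non-constructible points and lines}\label{sect:def}
A construction that starts from bare circles has to use arbitrary points, and it must succeed however these are picked in the prescribed open regions. The following is the definition from~\cite[Section~2]{AF}, in the case when only circles are given.

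\begin{definition}\label{def:main}
A set $\Sigma\subset\R^2$ is \emph{admissible} for a collection of circles if
\begin{enumerate}
\item\label{def:dense} $\Sigma$ is dense in $\R^2$;
\item\label{def:lines} whenever two distinct lines, each through two points of $\Sigma$, meet, their common point is in $\Sigma$;
\item\label{def:circles} whenever a line through two points of $\Sigma$ meets a given circle, their common points are in $\Sigma$.
\end{enumerate}
A point is \emph{non-constructible} from the circles if some admissible set does not contain it. A line is \emph{non-constructible} if some admissible set has at most one point on it.
\end{definition}

Indeed, by~\eqref{def:dense} an adversary can supply all the arbitrary points from $\Sigma$. By~\eqref{def:lines} and~\eqref{def:circles} the construction then never leaves $\Sigma$, whatever tests it performs on the way. An equivalent definition in terms of a game is given in~\cite{Shen,UspenskiyShen}.

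\section{Main argument}\label{sect:main}

\subsection{The circles}
The cubic $f(t)=t^3-3t+1$ takes the values $-1,1,-1,3$ at $t=-2,0,1,2$, so it has three real roots
\[
a<0<b<1<c.
\]
Put $A=(-1,0)$ and $B=(1,0)$. For $k=0,1$ let $\omega_k$ be the set of points $p\in\R^2$ such that
\begin{equation}\label{eq:circle}
|pA|^2=\mu_k\,|pB|^2,\qquad\text{where}\quad \mu_k=\frac{c-k}{c-b}\cdot\frac{b-a}{k-a}.
\end{equation}
Both fractions are greater than $1$ for $k=0$, and both lie between $0$ and $1$ for $k=1$. Thus $\omega_0$ and $\omega_1$ are circles of Apollonius, lying in the half-planes $x>0$ and $x<0$ respectively. Each is outside the other, and their line of centers is the $x$-axis.

\subsection{Proof of Theorem~\ref{thm:centers}}\label{ss:centers}
Let $\G$ be the field of real numbers obtainable from $\Q$ by arithmetic operations and square roots of positive numbers. We need one classical fact about it.

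\begin{lemma}\label{lem:cubic}
No nonzero polynomial of degree at most two with coefficients in $\G$ vanishes at $b$.
\end{lemma}

We postpone its proof to the end of this subsection. Embed $\R^2$ in the real projective plane by $(x,y)\mapsto(x:y:1)$. To a triple $(x,y,z)$ assign the polynomial $q(t)=q_0+q_1t+q_2t^2$ with the values
\begin{equation}\label{eq:coordinates}
q(a)=\sqrt{c-b}\,(x+z),\qquad q(b)=\sqrt{c-a}\;y,\qquad q(c)=\sqrt{b-a}\,(x-z).
\end{equation}
This is a linear bijection, so $(q_0:q_1:q_2)$ is a new system of projective coordinates. Call a point \emph{good} if its new coordinates can be scaled to lie in $\G$, and let $\Sigma$ be the set of good points of $\R^2$. We make two observations.

\smallskip
\emph{The $x$-axis, including its point at infinity, has no good points.} Indeed, $y=0$ means that $q(b)=0$, and the lemma applies.

\smallskip
\emph{In the new coordinates both circles have rational equations.} Consider the quadratic form
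\begin{equation}\label{eq:hermite}
H_k(q)=(a-k)\,q(a)^2+(b-k)\,q(b)^2+(c-k)\,q(c)^2.
\end{equation}
As a form in $q_0,q_1,q_2$ it has rational coefficients, because they are symmetric polynomials in the roots of $f$. On the other hand, substitute~\eqref{eq:coordinates} for a point $p=(x:y:1)$. Since
\[
(b-k)(c-a)=(a-k)(c-b)+(c-k)(b-a),
\]
we get
\[
H_k(q)=(a-k)(c-b)\bigl((x+1)^2+y^2\bigr)+(c-k)(b-a)\bigl((x-1)^2+y^2\bigr).
\]
So $H_k(q)=0$ is exactly equation~\eqref{eq:circle}.

\smallskip
It remains to check that $\Sigma$ is admissible. It is dense, as the points with rational new coordinates are already dense. The line through two good points has an equation over $\G$ in the new coordinates, and two distinct such lines meet at a good point. This gives~\eqref{def:lines}.

For~\eqref{def:circles}, take two points of $\Sigma$, represented by polynomials $g$ and $h$ over $\G$. Every other point of the line through them is represented by $g+sh$ with $s\in\R$, and it lies on $\omega_k$ only if $H_k(g+sh)=0$. This equation in $s$ has degree at most two and coefficients in $\G$. It does not hold identically, since a circle contains no line. Hence its real roots are in $\G$, and the intersection points are good.

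Thus $\Sigma$ is an admissible set missing the line of centers, which proves the theorem.\qed

\begin{proof}[Proof of the lemma]
This is the algebra behind Wantzel's theorem on angle trisection~\cite{Wantzel}; we recall the standard argument~\cite[Ch.~III, \S3]{CourantRobbins}. Suppose that $f$ has a root in $\G$. Take a shortest tower of quadratic extensions $\Q=F_0\subset\dots\subset F_n$ such that $F_n$ contains a root of $f$. Since $f(\pm1)\ne0$, there are no rational roots, so $n\ge1$. Write $F_n=F_{n-1}(\sqrt d)$, and write the root as $u+v\sqrt d$ with $u,v,d\in F_{n-1}$ and $v\ne0$. Then $u-v\sqrt d$ is another root. The sum of all three roots is in $\Q$, so the third one is in $F_{n-1}$, a contradiction. Hence the cubic $f$ has no root in $\G$. It is therefore irreducible over $\G$, and is the minimal polynomial of $b$ over $\G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tangents}}
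Let $\ell$ be a common tangent and $\ell'$ its mirror image in the $x$-axis. The line $\ell$ is neither the $x$-axis nor perpendicular to it, since the $y$-axis separates the circles. So $\ell$ and $\ell'$ are distinct and meet on the $x$-axis, possibly at infinity. Their common point is not good, hence one of them contains at most one point of $\Sigma$. If this is $\ell$, we are done. If it is $\ell'$, replace $\Sigma$ by its mirror image, which is admissible because the reflection preserves both circles.\qed

\begin{remark}
The circles have a simple closed form. The roots of $f$ are $a=2\cos160^\circ$, $b=2\cos80^\circ$ and $c=2\cos40^\circ$. The product formula for cosines gives $ab=b-1$ and $ac=a-1$, whence $b-a=-a(c-b)$. It follows that $\mu_0=c$ and $\mu_1=(a-ac)/(1-a)=1/(1-a)=b$. So our circles are
\[
|pA|^2=2\cos40^\circ\cdot|pB|^2\qquad\text{and}\qquad|pA|^2=2\cos80^\circ\cdot|pB|^2.
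\]
\end{remark}

\section{Further examples}\label{sect:further}
Nothing in this section is needed for Theorems~\ref{thm:centers} and~\ref{thm:tangents}.

\subsection{Many circles from one pencil}
Equation~\eqref{eq:circle} defines a circle $\omega_k$ for every rational $k$ between $a$ and $c$, and each form $H_k$ is rational. Thus the same set $\Sigma$ is admissible for all these circles at once (compare~\cite[Section~4.3]{AF}). In particular, the centers of the nested circles $\omega_{-1}$ and $\omega_0$ are non-constructible.

\subsection{Almost every pair of disjoint circles}
Any two disjoint non-concentric circles can be brought by a similarity to the form
\begin{equation}\label{eq:general}
|pA|^2=\mu\,|pB|^2,\qquad |pA|^2=\mu'\,|pB|^2,\qquad \mu,\mu'>0,
\end{equation}
by sending the limit points of their pencil to $A$ and $B$. The next proposition covers all pairs $(\mu,\mu')$ outside a countable union of algebraic curves.

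\begin{proposition}
If $\mu$ and $\mu'$ are algebraically independent over $\Q$, then no point of the line of centers can be constructed from the circles~\eqref{eq:general}.
\end{proposition}

\begin{proof}
Choose new real numbers $a<b<c$, algebraically independent over $\Q(\mu,\mu')$. As $k$ runs from $a$ to $c$, the number $\mu_k$ in~\eqref{eq:circle} runs from $+\infty$ to $0$. So $\mu=\mu_k$ and $\mu'=\mu_{k'}$ for some $k,k'\in(a,c)$. The field $\Q(a,b,c,k,k')$ contains the five independent numbers $a,b,c,\mu,\mu'$, so its five generators are independent too.

Let $F$ be the field generated by $k$, $k'$ and the coefficients of $f(t)=(t-a)(t-b)(t-c)$. Its elements are rational functions of $a,b,c,k,k'$ that are symmetric in $a,b,c$. Hence $f$ has no root in $F$, while $H_k$ and $H_{k'}$ have coefficients in $F$. These were the only arithmetic facts used in Section~\ref{ss:centers}. The argument there, including the lemma, therefore applies with $F$ in place of $\Q$ and with $\G$ the closure of $F$ under arithmetic operations and square roots of positive numbers.
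\end{proof}

\end{document}
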